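\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}

\title{On the Generic Smoothness of the Value Function in Stochastic Economic Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study concave growth models in continuous time with $n$ capital goods, in which only the exogenous shocks diffuse. We prove that, for a residual set of return functions, the value function is an infinitely differentiable solution to the Hamilton-Jacobi-Bellman equation at all states where investment is interior, and the investment policy satisfies H\"ormander's condition. One shock of arbitrarily small volatility suffices, for every $n$ and every discount rate. The return may be unbounded, and no optimal plan is assumed to exist. The result is false without shocks: we exhibit an open set of deterministic models whose value functions are not $C^3$. For one capital good, we replace genericity by an explicit condition on the primitives, and verify it for the real business cycle model and the income fluctuation problem.
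\end{abstract}

\section{Introduction}
Macroeconomists who work in continuous time treat the value function as a smooth solution to the Hamilton-Jacobi-Bellman (HJB) equation. They differentiate the equation to obtain Euler equations, expand the policy to second or third order, and describe the distribution of the state by a density. Achdou et al. (2014, 2022) describe many models in which this equation is used.

Hosoya (2022) showed how weak the support for this practice is. Even in the Ramsey model, the value function can fail to solve the HJB equation. His positive results, and those of Hosoya (2023), concern deterministic models with one capital good. He stressed that economists need classical solutions and unbounded utility, and he asked for a basis that covers dynamic stochastic general equilibrium (DSGE) models. This paper treats the regularity part of that question for concave planning models, to every order of differentiability.

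It has long been known that smooth primitives need not give a smooth value function. Concavity yields one derivative (Benveniste and Scheinkman, 1979), and strong concavity yields a second (Santos, 1991a,b). The third can fail (Araujo, 1991; Santos, 1991b). Santos (1993) found classes of discrete-time models in which such a failure is removed by perturbation. In discrete time, Blume et al. (1982) obtained higher derivatives when the transition of the state has a smooth density. In continuous time, the corresponding hypothesis is that every state variable diffuses, as in Strulovici and Szydlowski (2015). In a typical DSGE model, however, productivity diffuses and capital does not. The control then acts exactly in the directions without noise, so results on differentiability along the noise, such as Federico et al. (2025), do not reach the policy.

We show that such noise is nevertheless enough. Fix any number of capital goods, any discount rate, and any nondegenerate diffusion for the shocks, which may be one-dimensional. Then, for a generic strictly concave return function, the value function and the policy are $C^\infty$ wherever investment is interior. Moreover, the optimal dynamics satisfy H\"ormander's condition, so that stationary distributions have smooth densities there. On each small cube of states, these properties hold for an open and dense set of models. This is our main result (Theorem 2). Its deterministic counterpart is false (Proposition 1).

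The proof rests on a regularity theorem for Lipschitz solutions of the Euler equation (Theorem 1). The closest earlier result that we know is due to Citti et al. (2001), who proved that a solution of the scalar equation $u_{xx}+uu_y-u_t=f$ is smooth where $u_x\neq0$. Dalibard et al. (2022) and Iyer and Masmoudi (2022) studied related forward-backward equations whose drift changes sign transversally. Our equation is a system. When there are more capital goods than shocks, first derivatives of the drift with respect to the shocks cannot span the capital space. Above all, the drift is the unknown policy, so its nondegeneracy has to be derived from the primitives before it is known to be smooth.

With one capital good, genericity is unnecessary. It suffices that the Euler residual of the plan that keeps capital constant does not vanish to infinite order in the shock (Theorem 3). This holds in the real business cycle model and in the income fluctuation problem (Proposition 2).

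Section 2 introduces the model and gives the deterministic counterexample. Section 3 discusses the obstacles to a proof. Section 4 states the theorems, and Section 5 concludes. The longer proofs are in the appendix.

\section{The Model and an Example}
Throughout, ``smooth'' means $C^\infty$. Let $n,m\ge1$ and $\rho>0$. Capital $k$ lies in an open convex set $X\subset\R^n$, and the shock $z$ lies in an open set $Y\subset\R^m$. We write $x=(k,z)$ and $d=n+m$. The shock follows
\[dZ_t=\mu(Z_t)dt+\sigma(Z_t)dW_t,\qquad Z_0=z,\]
where $W$ is an $m$-dimensional Brownian motion, $\mu$ and $\sigma$ are smooth, $\sigma$ is invertible, and $Z$ remains in $Y$ for all time. Its generator is
$L=\frac12\operatorname{tr}(\sigma\sigma^TD_z^2)+\mu\cdot\nabla_z$.

The technology is an open set $D\subset X\times\R^n\times Y$ whose sections $D_z=\{(k,v)\mid(k,v,z)\in D\}$ are convex. The return $F(k,v,z)$ is the utility flow obtained when net investment is $v$. The problem is
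\begin{align}
\max~~~~~&\E\int_0^\infty e^{-\rho t}F(K_t,v_t,Z_t)dt\nonumber\\
\mbox{subject to }~&K_t=k+\int_0^tv_{t'}dt'\in X\mbox{ for all }t,\label{PROBLEM}\\
&(K_t,v_t,Z_t)\in D\mbox{ for almost all }t.\nonumber
\end{align}
A {\bf plan} is a locally integrable process $v$, progressively measurable for the filtration of $W$, that satisfies these constraints almost surely. The {\bf value function} $V(k,z)$ is the supremum of the objective over plans.

\medskip\noindent
{\bf Assumption C}. $F:D\to\R$ is smooth and concave in $(k,v)$, and $F_{vv}$ is negative definite.

\medskip\noindent
{\bf Assumption B}. The supremum over plans of $\E\int_0^\infty e^{-\rho t}\max\{F,0\}dt$ is locally bounded on $X\times Y$, and $V$ is locally bounded from below.

\medskip
A convex combination of plans is a plan, so $V$ is concave in $k$. Let $\partial_kV(x)$ be its set of supergradients. The HJB equation is
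\begin{equation}\label{HJB}
\rho V=LV+H(x,V_k),\qquad H(x,q)=\sup_{v:\,(k,v,z)\in D}\{F(k,v,z)+q\cdot v\}.
\end{equation}
The map $(k,v,z)\mapsto(k,z,-F_v)$ is a diffeomorphism of $D$ onto an open set $\cP$. On $\cP$, the function $H$ is smooth, the supremum is attained at $v=H_q$, and $H_{qq}=-F_{vv}^{-1}$ is positive definite.

A {\bf cube} $Q=Q^k\times Q^z$ is always closed, has sides parallel to the axes, and is contained in $X\times Y$. Call a state {\bf interior} if it lies in the interior of a cube $Q$ for which there is a compact convex set $\Pi\subset\R^n$ with
\begin{equation}\label{INT}
Q\times\Pi\subset\cP,\qquad\partial_kV(x)\subset\Pi\ \mbox{ for all }x\in Q.
\end{equation}
Let $\Omega$ be the open set of interior states. The definition excludes binding investment constraints and lump-sum adjustments, where smoothness cannot be expected. Under Inada conditions it usually excludes nothing. Indeed, $\Omega=X\times Y$ if $\cP=X\times Y\times\R^n$. The same is true if $\cP\supset X\times Y\times\R^n_{++}$ and $V$ is continuous and strictly increasing in each capital good.

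Our starting point is the following lemma, which is proved in subsection A.3 by standard viscosity methods.

\begin{lemma}\label{CLASSICAL}
Suppose that Assumptions C and B hold. On $\Omega$, the functions $V,V_k,V_z,V_{zz}$ exist, are continuous, and satisfy (\ref{HJB}). The shadow price $p=V_k$ and the {\bf policy} $s(x)=H_q(x,p(x))$ are locally Lipschitz, and the Euler equation
\begin{equation}\label{EULER}
Lp+(s\cdot\nabla_k)p=\rho p-F_k(k,s,z)
\end{equation}
holds in the sense of distributions. Under (\ref{INT}), the Lipschitz constant of $p$ on a smaller concentric cube is bounded in terms of the two cubes, $\Pi$, $\rho$, $L$, the $C^2$ norm of $H$ on $Q\times\Pi$, and a positive lower bound for $H_{qq}$ there.
\end{lemma}

By It\^o's formula, the loss from choosing $v$ at $x\in\Omega$ accrues at the rate $H(x,p)-F-p\cdot v$, which vanishes only at $v=s(x)$. This is why $s$ is called the policy.

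If $D$ and $F$ do not depend on $z$, then (\ref{PROBLEM}) is a deterministic problem. The next proposition shows that smoothness is not generic among such problems. The mechanism, an unstable steady state, is familiar from the literature cited above; see Araujo (1991) and Santos (1991b). We add a state constraint that makes the failure robust.

\begin{proposition}\label{DET}
Let $X=(-1,1)$, $\rho=5$, and let $v\in\R$ be unrestricted. Put
\[F_0(k,v)=-\tfrac12v^2+\tfrac52kv-\tfrac{13}4k^2.\]
There is $\varepsilon>0$ such that no smooth $F(k,v)$ with $\|F-F_0\|_{C^4(X\times\R)}<\varepsilon$ has a value function of class $C^3$.
\end{proposition}

\begin{proof}
The Hessian of $F_0$ is negative definite. For small $\varepsilon$, Assumptions C and B hold and every state is interior. Substituting $p=-F_v(k,s)$ in (\ref{EULER}) gives
\[ss'=\Gamma(k,s),\qquad\Gamma=(F_k+\rho F_v-vF_{vk})/F_{vv}.\]
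For $F_0$, we have $\Gamma=5v-6k$ and $s_0=V_0'+5k/2$. The locally Lipschitz function $s_0$ can therefore vanish only at $0$. It is odd, so it changes sign there.

Integration by parts shows that the payoff of a path under $F_0$ is
\[-\frac{k^2}4-\frac12\int_0^\infty e^{-5t}(\dot K_t-2K_t)^2dt.\]
Hence $V_0(0)=0$. If $k=1/2$, then $\int_0^1e^{-2t}(\dot K_t-2K_t)dt=e^{-2}K_1-1/2<-1/3$ for every path, and so $V_0(1/2)<-1/16$. Consequently, $s_0(k)$ is not identically $2k$ on $[0,1/2]$.

Suppose that $\|F_i-F_0\|_{C^4}\to0$ and every $V_i$ is $C^3$. Then $s_i$ is $C^2$. Since $V_i\to V_0$ uniformly, concavity gives $s_i\to s_0$ locally uniformly. Thus $s_i$ has a zero $k_i\to0$. The slope $\lambda_i=s_i'(k_i)$ solves $\lambda^2=\Gamma_{i,k}+\Gamma_{i,v}\lambda$, with derivatives evaluated at $(k_i,0)$, and the roots tend to $2$ and $3$. Concavity of $V_i$ gives $\limsup\lambda_i\le5/2$. Hence $\lambda_i\to2$.

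Write $s_i(k_i+t)=\lambda_it+t^2y(t)$. The second derivatives of $\Gamma_i$ are bounded on $\{|v|\le3\}$ by some $\varepsilon_i\to0$. By Taylor's formula, for $0<t\le3/4$ and $|ty|\le1/10$,
\[ty'=-\Big(2-\frac{\Gamma_{i,v}-\lambda_i}{\lambda_i+ty}\Big)y+O(\varepsilon_i).\]
For large $i$, the expression in parentheses exceeds $1/3$. Since $s_i$ is $C^2$, $y$ has a finite limit and $ty'\to0$ as $t\downarrow0$. Thus $y(0+)=O(\varepsilon_i)$, and the equation keeps $y=O(\varepsilon_i)$ on $(0,3/4]$. In the limit, $s_0(k)=2k$ on $[0,1/2]$, a contradiction.
\end{proof}

\section{Discussion}
Why should a shock remove the singularity in Proposition \ref{DET}? Equation (\ref{HJB}) can be written as
\[(\rho-L-s\cdot\nabla_k)V=F(k,s,z).\]
If investment responds to the shock, then randomness passes from $z$ to $k$. Formally, repeated brackets of $\partial_{z_1}$ with $s\cdot\nabla_k$ produce the vector fields $(\partial_{z_1}^is)\cdot\nabla_k$. We say that $s$ is {\bf of type $N$} on a set if, at each of its points,
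\begin{equation}\label{TYPE}
\partial_{z_1}s,\ \partial_{z_1}^2s,\ \dots,\ \partial_{z_1}^Ns\quad\mbox{span }\R^n.
\end{equation}
One would like to argue that (\ref{TYPE}) holds generically and then apply the theorem of H\"ormander (1967).

This argument is circular. H\"ormander's theorem requires smooth coefficients, and even (\ref{TYPE}) requires derivatives of $s$ that are not known to exist. One might instead choose a smooth $V$ and change $F$ so that the HJB equation holds, in the spirit of Boldrin and Montrucchio (1986). But if the original $V$ is not smooth, this change in $F$ need not be small in $C^2$, and it may destroy concavity.

We therefore need a form of nondegeneracy that involves no derivatives of $s$. For $r,a\in(0,1]$, we say that a continuous map $s:Q\to\R^n$ is {\bf $(r,a)$-nondegenerate} on the cube $Q$ if
\begin{equation}\label{ND}
\|w\|_{L^2}\le r\|\nabla w\|_{L^2}+a^{-1}\|(\xi\cdot s(k,\cdot))w\|_{L^2}
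\end{equation}
for all $k\in Q^k$, all unit vectors $\xi\in\R^n$, and all $w\in H_0^1(\inte Q^z)$. Roughly, in each direction $\xi$, a change of size $r$ in the shock can bring net investment to size $a$.

\medskip\noindent
{\bf Condition N}. For all small $r>0$, the map $s$ is $(r,a(r))$-nondegenerate on $Q$, where $\log(1/a(r))=o(\log^2r)$ as $r\to0$.

\medskip
The important feature is that $a(r)$ may decay faster than every power of $r$. A perturbation of $F$ with wavelength $r$ and amplitude $\exp(-|\log r|^{3/2})$ is small in every $C^l$ norm, yet it is large enough for Condition N. We add such perturbations at all small scales.

The remaining danger is that the shadow price might adjust so as to cancel their effect on investment. Concavity rules this out. It bounds the change in the shadow price by a mean square of the perturbation along the path of the shock. If the perturbation consists of thin spikes, this bound is much smaller than the direct effect at the top of a spike.

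\section{Smoothness Results for the Value Function}
We begin with the regularity theorem. It does not use optimization, so it also applies to Lipschitz solutions of Euler equations that contain taxes or externalities.

\begin{theorem}\label{REG}
Let $p$ be a vector-valued Lipschitz function on a cube $Q$, and let $S$ and $G$ be smooth near its graph. Suppose that
\begin{equation}\label{SYS}
Lp+(S(x,p)\cdot\nabla_k)p=G(x,p)
\end{equation}
in the sense of distributions in $\inte Q$. If $s(x)=S(x,p(x))$ satisfies Condition N on $Q$, then $p$ is smooth in $\inte Q$. In particular, under Assumptions C and B, $V$ is smooth in the interior of every cube $Q\subset\Omega$ on which the policy satisfies Condition N.
\end{theorem}

Now fix $X,Y,D,\rho,\mu$ and $\sigma$. Let $\mathcal E$ be the set of $F\in C^\infty(D)$ that satisfy Assumption B and whose Hessian in $(k,v)$ is everywhere negative definite. We give $C^\infty(D)$ the Whitney (strong) topology. A bounded change in $F$ preserves Assumption B. Thus $\mathcal E$ is open in $C^\infty(D)$, and is a Baire space. We write $V_F,s_F,\Omega_F$ to show the dependence on $F$, and $3Q$ for the cube concentric with $Q$ whose sides are three times as long.

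\begin{theorem}\label{MAIN}
Let $n,m\ge1$ be arbitrary, and put $N=2n+m$.
\begin{enumerate}[1)]
\item For every cube $Q$, the set $\mathcal O_Q=\{F\in\mathcal E\mid3Q\subset\Omega_F\}$ is open. The set $\mathcal S_Q$ of those $F\in\mathcal O_Q$ for which $V_F$ is smooth near $Q$ and $s_F$ is of type $N$ on $Q$ is open and dense in $\mathcal O_Q$.
\item For every $F$ in a residual, and hence dense, subset of $\mathcal E$, the value function is a smooth solution to (\ref{HJB}) on all of $\Omega_F$. Moreover, the policy is smooth and of type $N$ on $\Omega_F$, and every distribution $\mathfrak m$ on $\Omega_F$ that solves the stationary Kolmogorov equation
\begin{equation}\label{KFE}
L^*\mathfrak m-\dv_k(s\,\mathfrak m)=0
\end{equation}
is a smooth function.
\end{enumerate}
\end{theorem}

No condition relates the discount rate to the curvature of $F$, and the optimal dynamics need not be stable. Some exceptional set is unavoidable, because the models in Proposition \ref{DET} belong to $\mathcal E$.

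Theorem \ref{MAIN} does not tell us whether a given model is exceptional. For one capital good, there is a simple test. On the set where $(k,0,z)\in D$, define
\[R(k,z)=F_k(k,0,z)+(\rho-L)\big[F_v(k,0,\cdot)\big](z).\]
This is the residual of the Euler equation for the plan that keeps capital constant.

\begin{theorem}\label{ONE}
Let $n=1$, and suppose that Assumptions C and B hold. Suppose that at each point of its domain, $R$ or one of its derivatives in $z$, of any order, is nonzero. Then $V$, the policy, and all solutions to (\ref{KFE}) are smooth on $\Omega$.
\end{theorem}

For $F_0$ in Proposition \ref{DET}, we have $R=6k$, so the test fails exactly at the steady state. In contrast, two basic models of macroeconomics pass it.

\begin{proposition}\label{RBC}
Let $X=\R_{++}$ and $dZ_t=-\theta Z_tdt+\sigma dW_t$, where $\theta,\sigma>0$. Consider the maximization of $\E\int_0^\infty e^{-\rho t}u(c_t)dt$ subject to $c_t>0$, $K_t>0$, and
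\[\dot K_t=y(K_t,Z_t)-c_t,\qquad y(k,z)=e^zk^\alpha-\delta k,\]
where $u'(c)=c^{-\gamma}$ and $\gamma>0$. Suppose that either $0<\alpha<1$ and $\delta\ge0$ (the real business cycle model), or $\alpha=0$ and $-\delta\le\rho$ (the income fluctuation problem with interest rate $-\delta$). Then $V$ is a finite, smooth solution to (\ref{HJB}) on $\R_{++}\times\R$. The consumption function and all solutions to (\ref{KFE}) are smooth there.
\end{proposition}

\begin{proof}
Here $F=u(y-v)$ on $D=\{v<y\}$. Assumption C holds, and $\cP=\{q>0\}$. All bounds below are locally uniform in the initial state. Recall that $\sup_t\E e^{bZ_t}<\infty$ for every $b\in\R$.

If $\alpha>0$, every plan satisfies $K_t^{1-\alpha}\le k^{1-\alpha}+\int_0^te^{Z_{t'}}dt'$. In both cases, therefore, $\E[e^{Z_t}K_t^\alpha]$ grows at most polynomially. Integration by parts and $\rho+\delta\ge0$ give
\begin{equation}\label{BUDGET}
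\E\int_0^\infty e^{-\rho t}c_tdt\le k+\E\int_0^\infty e^{-\rho t}e^{Z_t}K_t^\alpha dt\le C.
\end{equation}
Since $u(c)\le u(1)+c$, the first half of Assumption B follows.

For the second half, use the plan $c_t=e^{Z_t}K_t^\alpha/2$. If $\alpha>0$, then $A_t=K_t^{1-\alpha}$ solves $\dot A=(1-\alpha)(e^Z/2-\delta A)$. Hence $A_t\ge C^{-1}$ for $t\le1$, and $A_t\ge C^{-1}\int_{t-1}^te^{Z_{t'}}dt'$ for $t\ge1$. By Jensen's inequality, each negative moment of $A_t$ is bounded in $t$. In both cases, $\sup_t\E c_t^{-\gamma}<\infty$. Since $u(c)\ge-C(1+c^{-\gamma})$, Assumption B holds.

Given a plan from $k$, the path $K_t+e^{-(|\delta|+1)t}$ is feasible from $k+1$, and it raises consumption by at least $e^{-(|\delta|+1)t}$. By (\ref{BUDGET}), there is a constant $C_1$, independent of the plan, such that $\int_0^1\mathbb P(c_t\le C_1)dt\ge1/2$. Thus $V(k+1,z)-V(k,z)$ is locally bounded away from zero. By concavity, so are the supergradients at $k$. They are also locally bounded, so every state is interior.

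Finally, $R=(L-\rho+y_k)y^{-\gamma}$. For fixed $k$, this is analytic in $z$ on the interval $\{y>0\}$. As $z\to\infty$, the ratios $y_z/y$ and $y_{zz}/y$ tend to $1$, and
\[y^\gamma R=\gamma\theta z\,y_z/y+y_k+O(1)\to+\infty.\]
Hence $R(k,\cdot)$ has no zero of infinite order, and Theorem \ref{ONE} applies.
\end{proof}

\section{Conclusion}
Smooth and strictly concave primitives do not make the value function smooth, even generically, in deterministic models. We proved that they do so generically as soon as the return may depend on one Brownian shock, whatever the number of capital goods. For one capital good, we gave a condition that can be checked directly on the primitives.

Our results concern the value function at interior states. They do not assert that an optimal plan exists or that the HJB equation has no other solution; the examples of Hosoya (2022) show that these are separate questions. For several capital goods, we have not found a test on the primitives comparable to Theorem \ref{ONE}.

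\appendix
\section{Preliminary}
\subsection{Notation and Known Results}
Positive constants $c,C$ may change from line to line, and $\|\cdot\|$ is the $L^2$ norm. Let $\|\cdot\|_-$ be the norm of $L^2(\R_k^n;H^{-1}(\R_z^m))$, so that $\|f\|_-\le\|f\|$. We often write $L=\dv_z(A_0\nabla_z)+b_0\cdot\nabla_z$.

Fix a smooth nonincreasing function $\phi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $(\xi,\zeta)$ be the frequency dual to $(k,z)$. Let $P_\lambda$ and $T_\lambda$ be the Fourier multipliers with symbols $\phi(|(\xi,\zeta)|/\lambda)$ and $\phi(|\xi|/\lambda)$. Besides interior $W^{2,q}$ and Schauder estimates for $L$ (Gilbarg and Trudinger, 1983), we use the following results.

\begin{enumerate}[(F1)]
\item {\it Theorem on sums} (Crandall et al., 1992, Theorem 3.2). Let $u_i$ be continuous and $\varphi$ be $C^2$. At a local maximum of $\sum_iu_i(x_i)-\varphi$, for each $\varepsilon>0$, there are matrices $M_i$ such that $(D_{x_i}\varphi,M_i)$ lies in the closed second-order superjet of $u_i$ and $\operatorname{diag}(M_i)\le D^2\varphi+\varepsilon(D^2\varphi)^2$.
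\item A continuous viscosity solution of a linear degenerate elliptic equation with smooth coefficients and continuous right-hand side is a distribution solution (Ishii, 1995).
\item {\it Friedrichs' lemma}. If $b$ is bounded and Lipschitz, then
\[\|[P_\lambda,b\partial_i]w\|+\|[T_\lambda,b\partial_{k_i}]w\|\le C\|\nabla b\|_\infty\|w\|,\]
where $C$ does not depend on $\lambda$. This is Schur's test for the kernel $\partial_{y_i}\{\mathcal K_\lambda(x-y)(b(x)-b(y))\}$, where $\mathcal K_\lambda$ is the kernel of the multiplier.
\item {\it Moser's inequality} (see Taylor, 1996, Ch.13, \S3). Let $l\ge1$ be an integer, let $\Phi(x,q)$ be smooth and vanish for $x$ outside a fixed compact set, and let $\|f\|_\infty\le M$. Then
\[\|\Phi(\cdot,f)\|_{H^l}\le C_{l,M}\|\Phi\|_{C^l(\{|q|\le M\})}(1+\|f\|_{H^l}).\]
\item If smooth vector fields $X_0,\dots,X_m$ and their iterated brackets span the tangent space at each point, then every distribution annihilated by $\sum_{i\ge1}X_i^2+X_0$ or by its adjoint is smooth (H\"ormander, 1967).
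\item If $(x,\theta)\mapsto f(x,\theta)$ is a smooth submersion, $x\in\R^d$, and $\Sigma$ is a submanifold of codimension greater than $d$, then $f(\cdot,\theta)$ avoids $\Sigma$ for almost every $\theta$. For this and the Baire property of the Whitney topology, see Hirsch (1976, Chs.2--3).
\end{enumerate}

\subsection{Dynamic Programming}
To each plan, assign a stopping time $\tau\le\infty$ such that $(K_\tau,Z_\tau)$ lies in a fixed compact subset of $X\times Y$ when $\tau<\infty$. Then
\begin{equation}\label{DPP}
V(x)=\sup_v\E\Big[\int_0^\tau e^{-\rho t}F\,dt+e^{-\rho\tau}V(K_\tau,Z_\tau)1_{\{\tau<\infty\}}\Big].
\end{equation}
We recall why this standard principle needs only Assumption B. Work on Wiener space. Controls form a Polish space under convergence in probability in $L^1_{\rm loc}$. The pairs $(x,v)$ such that $v$ is a plan from $x$ form a Borel set, on which the payoff is Borel. The supremum of a Borel function over the sections of a Borel set is universally measurable, and has universally measurable $\varepsilon$-optimal selectors (Bertsekas and Shreve, 1978, Propositions 7.47 and 7.50).

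For almost every history up to $\tau$, the continuation of a plan is a plan from $(K_\tau,Z_\tau)$; see Claisse et al. (2016) for this conditioning. This gives ``$\le$''. Conversely, change the selector on a null set for the law of $(K_\tau,Z_\tau)$ so that it is Borel, and follow it after $\tau$. This extends any control that is feasible up to $\tau$ to a plan, and gives ``$\ge$''. All expectations are defined, because the positive parts are integrable by Assumption B.

\subsection{Proof of Lemma \ref{CLASSICAL}}
Fix $Q$ and $\Pi$ as in (\ref{INT}). On $Q$, the function $V$ is bounded and uniformly Lipschitz in $k$.

\medskip\noindent{\it Step 1: continuity.}
Fix $(k,z_0)\in\inte Q$ and a closed ball of radius $\delta$ about $k$ in $Q^k$. Let $\varepsilon$ be small and $|z-z_0|<\varepsilon$. The exit time $\eta$ of $Z$ from the ball $B_\varepsilon(z_0)$ satisfies $\E\eta\le C\varepsilon^2$. Using a constant control in (\ref{DPP}), we obtain
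\begin{equation}\label{LOW}
V(k,z)\ge\E V(k,Z_\tau)-C\varepsilon\quad\mbox{for every stopping time }\tau\le\eta\wedge\varepsilon.
\end{equation}
Let $h(v)=\max_{q\in\Pi}q\cdot v$. Since $H$ is bounded near $Q\times\Pi$, there is $\kappa>0$ such that $F\le C-h(v)-2\kappa|v|$ at states in $Q$. For any plan, let $\tau$ be the minimum of $\eta$, $\varepsilon$, and the first time at which $|K_t-k|=\delta$. We have $V(K_\tau,Z_\tau)\le V(k,Z_\tau)+\int_0^\tau h(v_t)dt$, and the discount factors up to $\tau$ are $1+O(\varepsilon)$. Hence a plan that is $\varepsilon$-optimal in (\ref{DPP}) satisfies
\[V(k,z)\le\E V(k,Z_\tau)+C\varepsilon-\kappa\,\E\int_0^\tau|v_t|dt.\]
With (\ref{LOW}), this gives $\E\int_0^\tau|v_t|dt\le C\varepsilon$. Markov's inequality yields $\mathbb P(\tau<\eta)\le C\varepsilon$, and therefore $|V(k,z)-\E V(k,Z_\eta)|\le C\varepsilon$. The last expectation is an $L$-harmonic, and thus continuous, function of $z\in B_\varepsilon(z_0)$. Hence $V(k,\cdot)$ is continuous at $z_0$, and $V$ is jointly continuous.

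\medskip\noindent{\it Step 2: the viscosity property.}
Let $\varphi$ be $C^2$, and let $V-\varphi$ have a local extremum with value $0$ at $x_0\in\inte Q$. By concavity, $\varphi_k(x_0)\in\partial_kV(x_0)\subset\Pi$.

At a minimum, use the constant control $H_q(x_0,\varphi_k(x_0))$ for a short time in (\ref{DPP}). It\^o's formula gives $\rho\varphi\ge L\varphi+H(x_0,\varphi_k)$ at $x_0$.

At a maximum, which we may take to be strict, suppose that the reverse inequality fails. Then for some $\eta>0$, we have $\rho\varphi-L\varphi-H(x,\varphi_k)\ge\eta$ on a small ball and $V\le\varphi-\eta$ on its boundary. Let $\tau$ be the exit time from the ball. By It\^o's formula, the right-hand side of (\ref{DPP}) is at most $V(x_0)-\eta\min\{1,1/\rho\}$, which is impossible. Thus $V$ is a viscosity solution to (\ref{HJB}).

\medskip\noindent{\it Step 3: second differences in $k$.}
We use three points, as in Ishii and Lions (1990), and a barrier of Keller--Osserman type. Let $B_{2r}(x_0)\subset\inte Q$. On $B_r(x_0)$, put $\omega=1-|x-x_0|^2/r^2$ and $\Psi=M\omega^{-2}$. Identify $h\in\R^n$ with $(h,0)$. We claim that for large $M$ and $0<|h|<r$,
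\begin{equation}\label{SEMI}
\Delta(x):=2V(x)-V(x+h)-V(x-h)\le|h|^2\Psi(x).
\end{equation}
If not, maximize
\[2V(x)-V(x_+)-V(x_-)-|h|^2\Psi(x)-\frac{|x_+-x-h|^2+|x_--x+h|^2}{2\varepsilon}\]
over $B_r(x_0)\times Q\times Q$. Along a sequence $\varepsilon\to0$, the last term tends to $0$, and the maximizers tend to $(\bar x,\bar x+h,\bar x-h)$, where $\Delta(\bar x)>|h|^2\Psi(\bar x)$.

Apply (F1) to $2V-|h|^2\Psi$, $-V$ and $-V$. Evaluate the matrix inequality on vectors with zero $k$-components whose $z$-components are corresponding columns of $\sigma(z),\sigma(z_+),\sigma(z_-)$. Since $\mu$ and $\sigma$ are Lipschitz on $Q^z$, the terms from $L$ in the three viscosity inequalities sum to at most $|h|^2L\Psi+o(1)$. In the limit,
\[0\le\rho\Delta(\bar x)\le|h|^2L\Psi+2H(\bar x,q_0)-H(\bar x+h,q_+)-H(\bar x-h,q_-),\]
where $q_0\in\Pi$, $q_\pm\in\partial_kV(\bar x\pm h)$, and $2q_0=q_++q_-+|h|^2\Psi_k$. Put $e=(q_+-q_-)/2$. Taylor's formula at $(\bar x,(q_++q_-)/2)$ and the positivity of $H_{qq}$ give
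\[c|e|^2\le C|h|^2(1+|\Psi_k|+|L\Psi|)\le C|h|^2(1+M\omega^{-4}).\]
Concavity gives $\Delta(\bar x)\le-2e\cdot h$, so $|e|\ge|h|M\omega^{-2}/2$. These inequalities are incompatible for large $M$, which proves (\ref{SEMI}). Since $\Delta\ge0$, the gradient $p=V_k$ exists and is locally Lipschitz in $k$, uniformly in $z$. It is jointly continuous, because $V$ is.

\medskip\noindent{\it Step 4: derivatives in $z$.}
Now $V$ is a viscosity solution to $(\rho-L)V=f$, where $f(x)=H(x,p(x))$ is continuous and locally Lipschitz in $k$. By (F2) and continuity, this equation holds in distributions for each fixed $k$. Apply the interior $W^{2,q}$ estimate, with $q>m$, to difference quotients in $k$. It shows that $p(k,\cdot)$ is locally bounded in $W^{2,q}$, uniformly in $k$. Thus $p$ is locally Lipschitz in $x$, with the stated dependence of the constant, and so is $f$.

Schauder's estimate bounds $V(k,\cdot)$ locally in $C^{2,1/2}$, uniformly in $k$. By interpolation, $V_z$ and $V_{zz}$ are jointly continuous. Finally, differentiate (\ref{HJB}) in $k$, and use the symmetry of $V_{kk}$ and $H_k=F_k$. This gives (\ref{EULER}). $\blacksquare$

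\subsection{A Sufficient Condition for Nondegeneracy}
The next lemma is an elementary version of the multiplier argument of Kohn (1979).

\begin{lemma}\label{MULT}
Let $b$ be a real function on $Q^z$, and let $w\in H_0^1(\inte Q^z)$ be real with $\|\nabla w\|=1$.
\begin{enumerate}[1)]
\item If $b$ is Lipschitz and $Lb$ is bounded, then $\|w\nabla b\|^2\le C\|bw\|$.
\item If $b\in C^{N+1}$ and $\sum_{|\alpha|\le N}|\partial^\alpha b|\ge c$, then $\|w\|\le C\|bw\|^{2^{-N}}$.
\end{enumerate}
The constants depend only on $L$, a cube containing $Q^z$, and the bounds in the hypotheses.
\end{lemma}

\begin{proof}
By Poincar\'e's inequality, $\|w\|\le C$. Part 1) follows from
\[\int w^2A_0\nabla b\cdot\nabla b=-\int bw^2\dv(A_0\nabla b)-2\int bw\,A_0\nabla b\cdot\nabla w.\]
Applying it repeatedly gives $\|w\partial^\alpha b\|\le C\|bw\|^{2^{-|\alpha|}}$ for $|\alpha|\le N$. Since $\|bw\|\le C$, part 2) follows.
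\end{proof}

We record three consequences of definition (\ref{ND}). Note first that it is enough to check (\ref{ND}) for real $w$, since a complex $w$ can be replaced by $|w|$.
\begin{enumerate}[(N1)]
\item Nondegeneracy passes to subcubes, to larger $r$, and to smaller $a$.
\item If $s$ is $(r,a)$-nondegenerate, $r\le1/2$, and $\|s'-s\|_\infty\le a/2$, then $s'$ is $(2r,a/2)$-nondegenerate.
\item Suppose that for some $\vartheta>0$, we have $\|w\|\le C\|(\xi\cdot s)w\|^\vartheta$ whenever $\|\nabla w\|=1$, uniformly in $k$ and $\xi$. Then $s$ is $(r,cr^{1/\vartheta})$-nondegenerate for all $r\le1$, and Condition N holds. Indeed, either $\|w\|\le r$ or $\|(\xi\cdot s)w\|\ge cr^{1/\vartheta}$.
\end{enumerate}
By Lemma \ref{MULT}, (N3) applies with $\vartheta=2^{-N}$ to every $C^{N+1}$ map of type $N$.

\section{Proof of Theorem \ref{REG}}
Condition N gives less than a fractional derivative of smoothing. That a gain of this size can suffice is known for infinitely degenerate elliptic equations; see Morimoto (1987) and, for quasilinear equations, Rios et al. (2011). We exploit it by improving smooth approximations to $p$ infinitely many times.

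\subsection{A Linear Estimate}
The following estimate is related to velocity averaging (Golse et al., 1988). Its proof uses the wave packets of C\'ordoba and Fefferman (1978).

\begin{lemma}\label{LIN}
Let $s$ be Lipschitz and $(r,a)$-nondegenerate on $Q$. Let $u\in H^1(\R^d)$ be supported in $\inte Q$, and put $M=\|u\|+\|s\cdot\nabla_ku\|_-$. For $\lambda\ge4$,
\[\|(1-T_\lambda)u\|\le Cr\|\nabla_zu\|+Ca^{-2}r^{-1}\lambda^{-1/2}M.\]
Here $C$ depends only on $d$ and on upper bounds for the size of $Q$ and the Lipschitz norm of $s$.
\end{lemma}

\begin{proof}
Extend $s$ to $\R^d$ by composing it with the projection onto $Q$. Then (\ref{ND}) holds for every $k\in\R^n$. With $b=\xi\cdot s(k,\cdot)$ and $|\xi|=1$, we have $\|bw\|^2\le C\|bw\|_{H^{-1}}\|\nabla w\|$. Hence
\begin{equation}\label{ND2}
\|w\|\le2r\|\nabla w\|+Ca^{-2}r^{-1}\|bw\|_{H^{-1}}.
\end{equation}
For $\nu=\lambda,2\lambda,4\lambda,\dots$, let $u_\nu=(T_{2\nu}-T_\nu)u$. Its spectrum lies in $\nu\le|\xi|\le4\nu$, and $\|s\cdot\nabla_ku_\nu\|_-\le CM$ by (F3).

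Choose a Schwartz function $g_0$ on $\R^n$ with spectrum in the unit ball and $\|g_0\|=(2\pi)^{-n/2}$. Put $g(k)=\nu^{n/4}g_0(\nu^{1/2}k)$ and
\[\mathcal Wf(y,\xi,z)=\int e^{-i\xi\cdot k}g(k-y)f(k,z)dk.\]
By Plancherel's theorem, $\mathcal W$ preserves both $\|\cdot\|$ and $\|\cdot\|_-$, with $(y,\xi)$ in place of $k$. It commutes with $\nabla_z$. The function $U=\mathcal Wu_\nu$ vanishes for $|\xi|<\nu/2$, and $U(y,\xi,\cdot)\in H_0^1(\inte Q^z)$. Integration by parts gives
\begin{align*}
i\xi\cdot s(y,z)\,U={}&\mathcal W(s\cdot\nabla_ku_\nu)+\int e^{-i\xi\cdot k}\,s(y,z)\cdot\nabla g(k-y)\,u_\nu\,dk\\
&+\int e^{-i\xi\cdot k}g(k-y)\big(s(y,z)-s(k,z)\big)\cdot\nabla_ku_\nu\,dk.
\end{align*}
By Plancherel's theorem in $\xi$, the two integrals have $L^2$ norms at most $C\nu^{1/2}\|u_\nu\|$ and $C\nu^{-1/2}\|\nabla_ku_\nu\|$. Thus $\|(\xi\cdot s(y,z))U\|_-\le C\nu^{1/2}M$. Apply (\ref{ND2}) to $U(y,\xi,\cdot)$ with the direction $\xi/|\xi|$, and take the $L^2$ norm in $(y,\xi)$. We obtain
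\[\|u_\nu\|\le2r\|\nabla_zu_\nu\|+Ca^{-2}r^{-1}\nu^{-1/2}M.\]
The spectra of the $u_\nu$ have bounded overlap, so summing the squares proves the lemma.
\end{proof}

\subsection{Improvement of Approximations}
After multiplication by a cutoff, we may assume that $S$ and $G$ are smooth with compact support. Let $p$ be a Lipschitz solution to (\ref{SYS}) on a cube $Q_0$, let $s=S(x,p)$, and fix an integer $l\ge2$.

\begin{lemma}\label{IMP}
Let $Q'\subset Q\subset Q_0$ be cubes with $\operatorname{dist}(Q',\partial Q)\ge\delta$, where $0<\delta\le1$. Suppose that $s$ is $(r,a)$-nondegenerate on $Q$ and $\lambda\ge\max\{16,(ar)^{-4}\}$. Suppose that $B\ge1$ and
\[\|f\|_{H^l(\R^d)}\le B,\qquad\|p-f\|_{L^2(Q)}\le B\lambda^{-l}.\]
Then there is a function $f'$ with
\[\|f'\|_{H^l(\R^d)}\le C\delta^{-C}B,\qquad\|p-f'\|_{L^2(Q')}\le C\delta^{-C}B\,r\lambda^{-l}.\]
The constant $C$ depends only on $l$, $Q_0$, $L$, the Lipschitz norm of $p$, and the $C^l$ norms of $S$ and $G$.
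\end{lemma}

\begin{proof}
Write $\lesssim$ for inequality up to a factor $C\delta^{-C}$, and put $E=B\lambda^{-l}$. Choose cutoffs $\chi_1,\dots,\chi_4\in C_c^\infty(\inte Q)$ with values in $[0,1]$ and $|\partial^\alpha\chi_i|\le C_\alpha\delta^{-|\alpha|}$. We require that $\chi_1=1$ on $Q'$ and that $\chi_{i+1}=1$ within distance $\delta/10$ of $\supp\chi_i$.

\medskip\noindent{\it Step 1: compositions.}
Call a function {\it good} if it has the form $h=\Phi(x,p(x))$, where $\Phi$ is smooth, vanishes for $x\notin\supp\chi_3$, and has $C^l$ norm $\lesssim1$ on each bounded range of its second argument. A good function has Lipschitz norm $\lesssim1$, and
\begin{equation}\label{GOOD}
\|(1-P_{\lambda/4})h\|+\|(1-P_\lambda)h\|\lesssim E,\qquad\|P_\lambda h\|_{H^l}\lesssim B.
\end{equation}
To see this, put $\tilde p=P_\lambda(\chi_4p)$, so that $\|\tilde p\|_\infty\le C$. Splitting $\chi_4p$ into $\chi_4f$ and $\chi_4(p-f)$ gives $\|\tilde p\|_{H^l}\lesssim B$ and $\|\chi_4p-\tilde p\|\lesssim E$. The function $\tilde h=\Phi(x,\tilde p)$ therefore satisfies $\|h-\tilde h\|\lesssim E$, and $\|\tilde h\|_{H^l}\lesssim B$ by (F4). This implies (\ref{GOOD}).

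\medskip\noindent{\it Step 2: commutators.}
If $b$ and $h$ are good, then
\begin{equation}\label{COMM}
\|[P_\lambda,b\partial_i]h\|\lesssim E.
\end{equation}
Indeed, write $h=h^-+h^+$ with $h^-=P_{\lambda/4}h$, and similarly for $b$. Both $h^-$ and $b^-\partial_ih^-$ have spectrum in the ball of radius $\lambda$. Thus $[P_\lambda,b^-\partial_i]h^-=0$, and
\[[P_\lambda,b\partial_i]h=[P_\lambda,b\partial_i]h^++[P_\lambda,b^+\partial_i]h^-.\]
By (F3), the first term has norm at most $C\|\nabla b\|_\infty\|h^+\|$. The second has norm at most $C\|b^+\|\|\nabla h\|_\infty$. Now use (\ref{GOOD}).

\medskip\noindent{\it Step 3: energy.}
Put $p_1=\chi_1p$, $A=I+\chi_3(A_0-I)$, and $\beta=\chi_3(s,b_0)$. Then
\[\dv_z(A\nabla_zp_1)+\beta\cdot\nabla p_1=h_0+\dv_zh_1\quad\mbox{on }\R^d,\]
where, component by component,
\[h_0=\chi_1G+\big(\beta\cdot\nabla\chi_1-\dv_z(A\nabla_z\chi_1)\big)p,\qquad h_1=2pA\nabla_z\chi_1.\]
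The entries of $p_1$, $A-I$, $\beta$, $h_0$ and $h_1$ are good. By (\ref{GOOD}) and (\ref{COMM}), the function $u=(1-P_\lambda)p_1\in H^1$ satisfies
\[\dv_z(A\nabla_zu)+\beta\cdot\nabla u=g_0+\dv_zg_1,\qquad\|u\|+\|g_0\|+\|g_1\|\lesssim E.\]
Multiply by $u$ and integrate. Since $A$ is uniformly elliptic and $\|\dv\beta\|_\infty\lesssim1$, we get $\|\nabla_zu\|\lesssim E$. The equation then gives $\|\chi_3s\cdot\nabla_ku\|_-\lesssim E$.

\medskip\noindent{\it Step 4: the gain.}
Let $\hat u=\chi_2u$. By Step 3, $\|\hat u\|+\|\nabla_z\hat u\|+\|s\cdot\nabla_k\hat u\|_-\lesssim E$. Since $\lambda^{-1/2}\le a^2r^2$, Lemma \ref{LIN} gives
\[\|(1-T_{\lambda/4})\hat u\|\lesssim rE.\]
Next, $u-\hat u=-(1-\chi_2)P_\lambda p_1$. The supports of $1-\chi_2$ and $p_1$ are at least $\delta/10$ apart, and the kernel of $P_\lambda$ decays rapidly. Hence $\|u-\hat u\|\lesssim\lambda^{-l-1}\le rE$.

Finally, on the spectrum of $T_{\lambda/4}u$ we have $|\xi|\le\lambda/2$ and $|(\xi,\zeta)|\ge\lambda$, so $|\zeta|\ge\lambda/2$. Thus $\|T_{\lambda/4}u\|\le2\lambda^{-1}\|\nabla_zu\|\lesssim rE$. These three bounds give $\|u\|\lesssim rE$. By (\ref{GOOD}), $f'=P_\lambda p_1$ has the required properties.
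\end{proof}

\subsection{Proof of Theorem \ref{REG}}
Fix $l\ge2$ and a concentric cube $Q'\subset\inte Q$. Put
\[\lambda_j=2^{j^2},\qquad r_j=(\lambda_j/\lambda_{j+1})^l=2^{-(2j+1)l}.\]
Let $Q_{j_0}=Q$, and let $Q_{j+1}$ be the concentric subcube of $Q_j$ at distance $j^{-2}$ from $\partial Q_j$. Take $j_0\ge2$ so large that all $Q_j$ contain a fixed neighborhood of $Q'$ and $r_j\ge\lambda_j^{-1/8}$ for $j\ge j_0$. Consider the statements
\begin{gather}
\|f_j\|_{H^l(\R^d)}\le B_j,\qquad\|p-f_j\|_{L^2(Q_j)}\le B_j\lambda_j^{-l},\label{IJ}\\
s\mbox{ is }(r_j,\lambda_j^{-1/8})\mbox{-nondegenerate on }Q_j.\label{NJ}
\end{gather}
By Lemma \ref{IMP}, if both hold for $j$, then (\ref{IJ}) holds for $j+1$ with $B_{j+1}=Cj^{2C}B_j$. Thus
\begin{equation}\label{BJ}
B_j\le B_{j_0}\exp(Cj\log j).
\end{equation}
Interpolation between $L^2$ and $H^l$ on $Q_{j+1}$ gives
\begin{equation}\label{CAUCHY}
\|f_{j+1}-f_j\|_{H^{l-1}(Q_{j+1})}\le CB_{j+1}\lambda_j^{-1}.
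\end{equation}
The constants in (\ref{BJ}) and (\ref{CAUCHY}) do not depend on $j_0$.

Condition N gives $\log(1/a(r_j))=o(j^2)$. After increasing $j_0$, (\ref{NJ}) therefore holds for every $j\ge j_0$. Start from $f_{j_0}=0$ and a sufficiently large $B_{j_0}$. The bounds (\ref{CAUCHY}) are summable, and $f_j\to p$ in $L^2(Q')$. Hence $p\in H^{l-1}(Q')$. Since $l$ and $Q'$ are arbitrary, $p$ is smooth.

For the last assertion, apply this to (\ref{EULER}), with $S=H_q$ and $G=\rho q-H_k$. Then $V_k$ is smooth. For a fixed $k_0$, the function $V(k_0,\cdot)$ is smooth by elliptic regularity in (\ref{HJB}). Integrating $V_k$ from $k_0$ shows that $V$ is smooth. $\blacksquare$

\subsection{Stability of Smoothness}
The same iteration shows that a Lipschitz solution close to a smooth one of finite type is itself smooth. No nondegeneracy is assumed for the nearby solution.

\begin{lemma}\label{STAB}
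Let $\bar S$ and $\bar G$ be smooth with compact support. Let $\bar p$ be smooth near $Q$, and suppose that $\bar S(x,\bar p(x))$ is of type $N$ on $Q$. Fix $\Lambda>0$ and a concentric cube $Q'\subset\inte Q$. There are $l$ and $\varepsilon>0$ with the following property. If $S,G$ are smooth, $p$ solves (\ref{SYS}) on $Q$ with Lipschitz constant at most $\Lambda$, and
\[\|S-\bar S\|_{C^l}+\|G-\bar G\|_{C^l}+\|p-\bar p\|_{L^\infty(Q)}\le\varepsilon,\]
then $p$ is smooth near $Q'$ and $s=S(x,p)$ is of type $N$ on $Q'$.
\end{lemma}

\begin{proof}
Take $l>N+2+d/2$, and extend $\bar p$ from $Q$ to a smooth function with compact support. By Lemma \ref{MULT} and (N3), there are $\eta,c_0\in(0,1)$ with the following property. Suppose that $\|S-\bar S\|_{C^l}\le\eta$ and that $\|f-\bar p\|_{C^{N+1}}\le\eta$ on a subcube of $Q$. Then, on that subcube, $S(x,f)$ is of type $N$ and is $(r,c_0r^{2^N})$-nondegenerate for all $r\le1$.

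Run the iteration of subsection B.3 from $f_{j_0}=\bar p$, with $B_{j_0}=1+\|\bar p\|_{H^l}$. This number does not depend on $j_0$. By (\ref{BJ}), we can choose $j_0$ so large that the sum of the bounds (\ref{CAUCHY}), multiplied by the constant of the embedding $H^{l-1}\subset C^{N+1}$, is at most $\eta$. Once $j_0$ is fixed, (\ref{IJ}) holds for $j_0$ if $\varepsilon\le\eta$ is small enough.

Suppose that $f_{j_0},\dots,f_j$ have been constructed. Then $\|f_j-\bar p\|_{C^{N+1}(Q_j)}\le\eta$. Hence $S(x,f_j)$ is $(r_j/2,a_j)$-nondegenerate on $Q_j$, where $a_j=c_0(r_j/2)^{2^N}\ge2^{-Cj}$. The function $p-f_j$ has a uniformly bounded Lipschitz constant on $Q_j$, so (\ref{IJ}) implies
\[\|s-S(x,f_j)\|_{L^\infty(Q_j)}\le C(B_j\lambda_j^{-l})^{2/(d+2)}\le C2^{-cj^2}.\]
These constants are independent of $j_0$ and $\varepsilon$. If $j_0$ was chosen large enough, the last bound is at most $a_j/2$, and $a_j/2\ge\lambda_j^{-1/8}$. By (N2), (\ref{NJ}) holds, and the iteration continues.

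In the limit, $\|p-\bar p\|_{C^{N+1}}\le\eta$ on the cube $\bigcap_jQ_j$. Thus $s$ is of type $N$ and satisfies Condition N there. Theorem \ref{REG} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{MAIN} and \ref{ONE}}
\subsection{Openness}
Fix $F\in\mathcal O_Q$, and use a tilde for the objects attached to a nearby $\tilde F\in\mathcal E$. The set of plans does not depend on the return. Therefore $|\tilde V-V|\le\varepsilon$, where $\varepsilon=\sup|\tilde F-F|/\rho$. If $x$ lies in a fixed compact subset of $\Omega_F$ and $q\in\partial_k\tilde V(x)$, then for small $h$,
\[q\cdot h\ge\tilde V(k+h,z)-\tilde V(k,z)\ge p(x)\cdot h-C|h|^2-2\varepsilon.\]
Hence $|q-p(x)|\le C\sqrt\varepsilon$.

By the implicit function theorem, a given compact subset of $\cP$ is contained in $\tilde\cP$ when $\tilde F$ is close to $F$, and $\tilde H$ is close to $H$ on it in any given $C^l$ norm. Cover $3Q$ by the interiors of finitely many small cubes, on each of which $p$ stays in the interior of a closed ball $\Pi$ satisfying (\ref{INT}). Lemma \ref{CLASSICAL} now gives the following fact.

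\medskip\noindent
$(*)$ For all $\tilde F$ near $F$, we have $3Q\subset\Omega_{\tilde F}$, and $\tilde p$ has Lipschitz constant at most a fixed $\Lambda$ on $3Q$. Moreover, $\tilde p\to p$ uniformly on $3Q$ as $\tilde F\to F$.

\medskip
In particular, $\mathcal O_Q$ is open. If $F\in\mathcal S_Q$, then $p$ is smooth and $s$ is of type $N$ on a slightly larger cube. Multiply $H_q$, $\rho q-H_k$, and their counterparts for $\tilde F$ by a fixed cutoff in $\cP$ that equals $1$ near the graph of $p$ over this cube. By $(*)$, Lemma \ref{STAB} applies to all nearby $\tilde F$. Hence $\mathcal S_Q$ is open.

\subsection{Density of Condition N}
Fix $F\in\mathcal O_Q$. We show that every neighborhood of $F$ contains a return whose policy satisfies Condition N on $2Q$.

\medskip\noindent{\it Step 1: the perturbation.}
Choose $\chi\in C_c^\infty(D)$ equal to $1$ near $\{(k,s(k,z),z)\mid(k,z)\in3Q\}$. Put $J=2(2n+m)+1$ and $a_j=\exp(-j^{3/2})$. Let $\kappa>0$ be a small number, to be fixed in Step 3.

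Choose smooth $1$-periodic functions $\psi_1,\dots,\psi_J,\psi$ with values in $[0,1]$ as follows. The $\psi_i$ have disjoint supports, and $\psi_i(i/J)=1$. The function $\psi$ equals $1$ on these supports, and its mean $\bar\psi$ is at most $\kappa$. For a family $\theta=(\theta_{ji})$ in the unit ball of $\R^n$, define
\[\pi_\theta(t)=\sum_{j\ge j_0}a_j\sum_{i=1}^J\theta_{ji}\psi_i(2^jt),\qquad F_\theta=F+\chi\,\pi_\theta(z_1)\cdot v.\]
For fixed $\kappa$, we have $\pi_\theta\to0$ in every $C^l$ norm as $j_0\to\infty$, uniformly in $\theta$. For large $j_0$, therefore, all $F_\theta$ lie in the prescribed neighborhood, satisfy $(*)$, and have Hessian in $(k,v)$ at most $-cI$ on $\supp\chi$. The first-order condition gives
\begin{equation}\label{POL}
s_\theta(x)=H_q\big(x,p_\theta(x)+\pi_\theta(z_1)\big),\qquad x\in3Q,
\end{equation}
where $H$ belongs to $F$. In particular, the $s_\theta$ are uniformly Lipschitz on $3Q$. The constants $c,C$ below are independent of $\kappa$, provided that $j_0$ is chosen large after $\kappa$.

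\medskip\noindent{\it Step 2: the shadow price moves little.}
Fix $j\ge j_0$ and a unit vector $\xi$. Let $\theta$ and $\theta'$ differ only at level $j$, with $\theta'_{ji}=\theta_{ji}+\tau_i\xi$. Put $T=a_j\max_i|\tau_i|$, and assume that $T>0$. We claim that
\begin{equation}\label{SENS}
|p_{\theta'}-p_\theta|\le C\sqrt\kappa\,T\quad\mbox{on }3Q.
\end{equation}
Let $g=(F_{\theta'}-F_\theta)/T$, and let $V^t$ be the value function of $F_\theta+tg$ for $0\le t\le T$. These returns belong to our family. Choose $\chi_0\in C_c^\infty(Y)$, with values in $[0,1]$, equal to $1$ on the projection of $\supp\chi$. Put
\[\gamma(z)=\chi_0(z)\psi(2^jz_1),\qquad\omega(z)=\E\int_0^\infty e^{-\rho t'}\gamma(Z_{t'})dt'.\]
We have $|\nabla_{k,v}g|^2\le C\gamma$. Hence $F_\theta+tg-C_1t^2\gamma$ is jointly concave in $(k,v,t)$ for a suitable constant $C_1$. The last term does not depend on the plan, so
\[U(k,t)=V^t(k,z)-C_1t^2\omega(z)\]
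is jointly concave for each $z$.

On the other hand, $V^t$ is a supremum of affine functions of $t$, and so $U_{tt}\ge-2C_1\omega$. By $(*)$, $U_{kk}\ge-\Lambda I$. These inequalities hold in distributions and are preserved by mollification in $(k,t)$. The $2\times2$ principal minors of a negative semidefinite matrix are nonnegative, so $|U_{k_it}|^2\le2C_1\Lambda\omega$. Integrating in $t$ gives $|p_{\theta'}-p_\theta|\le C\sqrt\omega\,T$.

It remains to bound $\omega$. Let $\Theta$ be periodic with $\Theta''=\psi-\bar\psi$, and put
\[\varphi(z)=4^{-j}\chi_0(z)\Theta(2^jz_1)/(A_0)_{11}(z).\]
Then $(L-\rho)\varphi=\gamma-\bar\psi\chi_0+O(2^{-j})$ uniformly. Dynkin's formula gives $\omega\le\kappa/\rho+O(2^{-j})$, which is at most $2\kappa/\rho$ if $j_0$ is large. This proves (\ref{SENS}).

\medskip\noindent{\it Step 3: the policy moves.}
A {\it string of level $j$} is a set of $J$ points of $3Q$ of the form
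\[x_i=(k,\,t+2^{-j}i/J,\,z_2,\dots,z_m),\qquad i=1,\dots,J,\quad t\in2^{-j}\mathbb Z.\]
At $x_i$, we have $\pi_{\theta'}-\pi_\theta=a_j\tau_i\xi$. By (\ref{POL}), (\ref{SENS}) and the positivity of $H_{qq}$,
\[|\xi\cdot(s_{\theta'}-s_\theta)(x_i)|\ge ca_j|\tau_i|-C\sqrt\kappa\,T.\]
Now fix $\kappa$ so that $C\sqrt\kappa\le c/2$. Then
\begin{equation}\label{TRANS}
\max_i|\xi\cdot(s_{\theta'}-s_\theta)(x_i)|\ge\tfrac c2\,a_j\max_i|\tau_i|.
\end{equation}

\medskip\noindent{\it Step 4: the choice of $\theta$.}
Let the $\theta_{ji}$ be independent and uniform on the unit ball. By $(*)$, $s_\theta$ depends continuously on $\theta$, so the events below are measurable. Fix a string of level $j$ and a unit vector $\xi$. Hold fixed all coordinates of $\theta$ except $(\xi\cdot\theta_{ji})_{i=1}^J$. By (\ref{TRANS}), the event
\[\max_i|\xi\cdot s_\theta(x_i)|\le2a_j^2\]
confines these $J$ coordinates to a set of diameter at most $Ca_j$. By Fubini's theorem, it has probability at most $Ca_j^J$.

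The pairs consisting of a string and a unit vector have a net of mesh $ca_j^2$ with at most $C2^ja_j^{-2(2n+m)}$ elements. The $s_\theta$ are uniformly bounded and Lipschitz. Thus the probability that $\max_i|\xi\cdot s_\theta(x_i)|\le a_j^2$ for some pair is at most $C2^ja_j$, which is summable. By the Borel--Cantelli lemma, we can fix $\theta$ such that, for all large $j$,
\begin{equation}\label{STRING}
\max_i|\xi\cdot s_\theta(x_i)|>a_j^2\quad\mbox{for all strings of level $j$ and all unit }\xi.
\end{equation}

\medskip\noindent{\it Step 5: Condition N.}
Fix $k\in(2Q)^k$ and a unit vector $\xi$, and put $b=\xi\cdot s_\theta(k,\cdot)$. Let $w$ be smooth and supported in the interior of $(2Q)^z$. On a line parallel to the $z_1$-axis, consider a dyadic interval $I$ of length $2^{-j}$ that meets $\supp w$. For large $j$, it lies in $(3Q)^z$. By (\ref{STRING}), it contains an interval $I'$ of length $ca_j^2$ on which $|b|\ge a_j^2/2$. Therefore
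\[\int_Iw^2\le2|I|^2\int_Iw_{z_1}^2+\frac{2|I|}{|I'|}\int_{I'}w^2\le2\cdot4^{-j}\int_Iw_{z_1}^2+Ca_j^{-6}\int_Ib^2w^2.\]
Sum over $I$ and integrate over the lines. We find that $s_\theta$ is $(2^{1-j},ca_j^3)$-nondegenerate on $2Q$ for all large $j$. Since $\log(1/a_j)=j^{3/2}=o(j^2)$, Condition N holds.

\subsection{Proof of Theorem \ref{MAIN}}
By subsection C.2 and Theorem \ref{REG}, the returns whose value functions are smooth in $\inte2Q$ are dense in $\mathcal O_Q$. Let $F$ be one of them. To finish 1), it suffices to approximate $F$ by elements of $\mathcal S_Q$. Because $V$ is now smooth, we can change it first and adjust the return afterwards.

Choose $\chi_0\in C_c^\infty(\inte2Q)$ equal to $1$ near $Q$. For small $\theta=(\theta_0,\dots,\theta_N)\in(\R^n)^{N+1}$, put
\[V^\theta=V+\chi_0(x)\sum_{i=0}^Nz_1^i\,\theta_i\cdot k.\]
Define $g_\theta=\rho V^\theta-LV^\theta-H(x,V_k^\theta)$ on $\inte2Q$, and $g_\theta=0$ elsewhere. This function is smooth, is supported in $\supp\chi_0$, and tends to $0$ in every $C^l$ norm as $\theta\to0$. Choose $\chi$ as in subsection C.2 for the present $F$, and let $\tilde F=F+\chi g_\theta$. Then $\tilde F\to F$ as $\theta\to0$.

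We claim that the value function $\tilde V$ of $\tilde F$ equals $V^\theta$ for small $\theta$. Near the graph of $p$ over $2Q$, the first-order condition gives $\tilde H=H+g_\theta$. By $(*)$ and Lemma \ref{CLASSICAL}, both $\tilde V$ and $V^\theta$ are therefore classical solutions in $\inte2Q$ to
\[\rho U=LU+H(x,U_k)+g_\theta.\]
Take a cube $\hat Q\subset\inte2Q$ whose interior contains $\supp\chi_0$. Outside $\inte\hat Q$, we have $\tilde F=F$ and $V^\theta=V$. Apply (\ref{DPP}) to both returns, with $\tau$ the hitting time of $\hat Q$. This shows that the values of $|\tilde V-V^\theta|$ outside $\hat Q$ do not exceed its maximum on $\partial\hat Q$. Thus its global maximum is attained in $\hat Q$.

At a positive maximum of $\tilde V-V^\theta$, the gradients in $k$ agree, and so $\rho(\tilde V-V^\theta)=L(\tilde V-V^\theta)\le0$. This is impossible. A negative minimum is excluded in the same way, which proves the claim.

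Near $Q$, the policy of $\tilde F$ is therefore
\[\tilde s(x)=H_q\Big(x,\ p(x)+\sum_{i=0}^Nz_1^i\theta_i\Big).\]
For fixed $x$, the map $\theta\mapsto(\partial_{z_1}^i\tilde s(x))_{i=0}^N$ is a local diffeomorphism. Indeed, the coefficients of a polynomial of degree at most $N$ correspond to its derivatives at $z_1$ by a linear isomorphism. The map from these derivatives to those of $\tilde s$ has a block triangular Jacobian with invertible diagonal blocks $H_{qq}$.

The $n\times N$ matrices of rank less than $n$ form a finite union of manifolds of codimension at least $N-n+1=d+1$. By (F6), $\tilde s$ is of type $N$ on $Q$ for almost every small $\theta$. Together with subsection C.1, this proves 1).

By 1), each set $\mathcal O_Q\setminus\mathcal S_Q$ is nowhere dense in $\mathcal E$. Remove these sets for all cubes with rational vertices. The remaining set is residual. If $F$ belongs to it, each point of $\Omega_F$ lies in a rational cube $Q$ with $F\in\mathcal O_Q$, and hence with $F\in\mathcal S_Q$. Thus $V_F$ is smooth and $s_F$ is of type $N$ on $\Omega_F$.

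Finally, write $L+s\cdot\nabla_k=\sum_{i\ge1}X_i^2+X_0$, where $X_1,\dots,X_m$ are the columns of $\sigma/\sqrt2$. Because $\sigma$ is invertible, the module generated by these fields and their brackets contains every $\partial_{z_i}$. It then contains $s\cdot\nabla_k$ and all $(\partial_z^\alpha s)\cdot\nabla_k$. By (\ref{TYPE}) and (F5), every solution to (\ref{KFE}) is smooth. This proves 2). $\blacksquare$

\subsection{Proof of Theorem \ref{ONE}}
Fix $x_0=(k_0,z_0)\in\Omega$. If $s(x_0)\ne0$, Condition N is immediate on a small cube about $x_0$.

Suppose that $s(x_0)=0$. Then $(k_0,0,z_0)\in D$. Choose a small cube $Q\subset\Omega$ about $x_0$ on which $R$ is defined and $\sum_{|\alpha|\le N}|\partial_z^\alpha R|\ge c$ for some integer $N$. Put
\[b=p+F_v(k,0,z)=F_v(k,0,z)-F_v(k,s,z).\]
Since $p_k$ is bounded, (\ref{EULER}) gives
\begin{equation}\label{RES}
|b|+|Lb+R|\le C|s|\quad\mbox{almost everywhere in }Q.
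\end{equation}
By Step 4 of subsection A.3, $b(k,\cdot)\in W^{2,q}$, so for almost every $k$, (\ref{RES}) holds almost everywhere in $z$. Fix such a $k$, and let $w\in H_0^1(\inte Q^z)$ be real with $\|\nabla w\|=1$. Integration by parts and part 1) of Lemma \ref{MULT} yield
\[\|Rw\|^2\le\Big|\int Rw^2Lb\Big|+C\|sw\|\le C\|w\nabla_zb\|+C\|sw\|\le C\|sw\|^{1/2}.\]
Part 2) of that lemma, applied to $R$, gives
\[\|w\|\le C\|Rw\|^{2^{-N}}\le C\|sw\|^{2^{-N-2}}.\]
By continuity, the resulting inequality holds for every $k\in Q^k$. Condition N follows from (N3). In both cases, Theorem \ref{REG} shows that $V$ is smooth near $x_0$.

If $s(k_0,\cdot)$ vanished to infinite order at $z_0$, then so would $b(k_0,\cdot)$ and, by (\ref{RES}), $R(k_0,\cdot)$. This is excluded by hypothesis. Hence (F5) applies as in subsection C.3, and all solutions to (\ref{KFE}) are smooth. $\blacksquare$

\section*{References}
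\begin{enumerate}[{[}1{]}]
\item Achdou, Y., Buera, F. J., Lasry, J.-M., Lions, P.-L., Moll, B., 2014. Partial Differential Equation Models in Macroeconomics. Phil. Trans. R. Soc. A 372, 20130397.
\item Achdou, Y., Han, J., Lasry, J.-M., Lions, P.-L., Moll, B., 2022. Income and Wealth Distribution in Macroeconomics: A Continuous-Time Approach. Rev. Econ. Stud. 89, 45--86.
\item Araujo, A., 1991. The Once but Not Twice Differentiability of the Policy Function. Econometrica 59, 1383--1393.
\item Benveniste, L. M., Scheinkman, J. A., 1979. On the Differentiability of the Value Function in Dynamic Models of Economics. Econometrica 47, 727--732.
\item Bertsekas, D. P., Shreve, S. E., 1978. Stochastic Optimal Control: The Discrete Time Case. Academic Press, New York.
\item Blume, L., Easley, D., O'Hara, M., 1982. Characterization of Optimal Plans for Stochastic Dynamic Programs. J. Econ. Theory 28, 221--234.
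\item Boldrin, M., Montrucchio, L., 1986. On the Indeterminacy of Capital Accumulation Paths. J. Econ. Theory 40, 26--39.
\item Citti, G., Pascucci, A., Polidoro, S., 2001. On the Regularity of Solutions to a Nonlinear Ultraparabolic Equation Arising in Mathematical Finance. Differ. Integral Equ. 14, 701--738.
\item Claisse, J., Talay, D., Tan, X., 2016. A Pseudo-Markov Property for Controlled Diffusion Processes. SIAM J. Control Optim. 54, 1017--1029.
\item C\'ordoba, A., Fefferman, C., 1978. Wave Packets and Fourier Integral Operators. Commun. Partial Differ. Equ. 3, 979--1005.
\item Crandall, M. G., Ishii, H., Lions, P.-L., 1992. User's Guide to Viscosity Solutions of Second Order Partial Differential Equations. Bull. Am. Math. Soc. 27, 1--67.
\item Dalibard, A.-L., Marbach, F., Rax, J., 2022. Linear and Nonlinear Parabolic Forward-Backward Problems. arXiv:2203.11067.
\item Federico, S., Ferrari, G., Rosestolato, M., 2025. Partial Regularity of Semiconvex Viscosity Supersolutions to Fully Nonlinear Elliptic HJB Equations and Applications to Stochastic Control. arXiv:2501.15285.
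\item Gilbarg, D., Trudinger, N. S., 1983. Elliptic Partial Differential Equations of Second Order, 2nd ed. Springer, Berlin.
\item Golse, F., Lions, P.-L., Perthame, B., Sentis, R., 1988. Regularity of the Moments of the Solution of a Transport Equation. J. Funct. Anal. 76, 110--125.
\item Hirsch, M. W., 1976. Differential Topology. Springer, New York.
\item H\"ormander, L., 1967. Hypoelliptic Second Order Differential Equations. Acta Math. 119, 147--171.
\item Hosoya, Y., 2022. On the Fragility of the Basis on the Hamilton-Jacobi-Bellman Equation in Economic Dynamics. arXiv preprint, first version March 2022.
\item Hosoya, Y., 2023. On the Basis of the Hamilton-Jacobi-Bellman Equation in Economic Dynamics. Physica D 446, 133684.
\item Ishii, H., 1995. On the Equivalence of Two Notions of Weak Solutions, Viscosity Solutions and Distribution Solutions. Funkcial. Ekvac. 38, 101--120.
\item Ishii, H., Lions, P.-L., 1990. Viscosity Solutions of Fully Nonlinear Second-Order Elliptic Partial Differential Equations. J. Differ. Equ. 83, 26--78.
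\item Iyer, S., Masmoudi, N., 2022. Higher Regularity Theory for a Mixed-Type Parabolic Equation. arXiv:2212.08735.
\item Kohn, J. J., 1979. Subellipticity of the $\bar\partial$-Neumann Problem on Pseudo-Convex Domains: Sufficient Conditions. Acta Math. 142, 79--122.
\item Morimoto, Y., 1987. Hypoellipticity for Infinitely Degenerate Elliptic Operators. Osaka J. Math. 24, 13--35.
\item Rios, C., Sawyer, E., Wheeden, R., 2011. Hypoellipticity for Infinitely Degenerate Quasilinear Equations and the Dirichlet Problem. arXiv:1103.3030.
\item Santos, M. S., 1991a. Smoothness of the Policy Function in Discrete Time Economic Models. Econometrica 59, 1365--1382.
\item Santos, M. S., 1991b. On the Policy Function in Continuous Time Economic Models. Working Paper 91-04, Universidad Carlos III de Madrid.
\item Santos, M. S., 1993. On High-Order Differentiability of the Policy Function. Econ. Theory 3, 565--570.
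\item Strulovici, B., Szydlowski, M., 2015. On the Smoothness of Value Functions and the Existence of Optimal Strategies in Diffusion Models. J. Econ. Theory 159, 1016--1055.
\item Taylor, M. E., 1996. Partial Differential Equations III: Nonlinear Equations. Springer, New York.
\end{enumerate}
\end{document}
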